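# Minimax rates for the multimarginal Schrödinger barycenter and its optimality among regularized Wasserstein barycenters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multimarginal Schrödinger barycenter (MSB) of Li and Chen is an entropic regularization of the Wasserstein barycenter of $m$ measures on $\mathbb R^d$. The known bound for estimating it in $W_1$ from $N$ samples of each marginal is $N^{-1/d}$, with a constant exponential in the inverse regularization $1/\varepsilon$. For densities bounded above and below on convex sets, we show that the minimax rate is $\min\{\varepsilon^{1/2-d/4}N^{-1/2},N^{-1/d}\}$, up to logarithms and jointly in $N$ and $\varepsilon$. Thus the whole MSB can be estimated at the parametric rate in every dimension, with no smoothness assumption. We also find the rate of the empirical MSB, which is optimal for all $\varepsilon$ exactly when $m\ge d/2$. Finally, we prove that no regularization of the Wasserstein barycenter has a better trade-off between bias and estimation error, again up to logarithms.

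## 1. Introduction

The Wasserstein barycenter is the best-known instance of multimarginal optimal transport. Let $\nu_1,\dots,\nu_m$ be probability measures on the closed unit ball $\mathbb B\subset\mathbb R^d$, and let $\alpha_i>0$ be weights with sum one. The barycenter $\bar\nu_0$ minimizes $\sum_i\alpha_iW_2^2(\nu_i,\cdot)$. Put
$$T(\boldsymbol x)=\sum_i\alpha_ix_i,\qquad c(\boldsymbol x)=\sum_i\alpha_i|x_i-T(\boldsymbol x)|^2=\sum_i\alpha_i|x_i|^2-|T(\boldsymbol x)|^2 .$$
When the marginals have densities, $\bar\nu_0$ is unique and equals $T_\sharp\pi_0$, where $\pi_0$ minimizes $\int c\,d\pi$ over couplings of the marginals [1].

Li and Chen [16] replace $\pi_0$ by the solution $\pi_\varepsilon$ of the entropic problem
$$\min_{\pi\in\Pi(\nu_1,\dots,\nu_m)}F_\varepsilon(\pi),\qquad F_\varepsilon(\pi)=\int c\,d\pi+\varepsilon\,\mathrm{KL}(\pi\,\|\otimes_i\nu_i),\tag{1}$$
and call $\bar\nu_\varepsilon=T_\sharp\pi_\varepsilon$ the *multimarginal Schrödinger barycenter*. Their cost differs from $c$ by a sum of functions of single coordinates, so it gives the same coupling. In their statistical model one observes $N$ i.i.d. points from each $\nu_i$, independently across $i$. Solving (1) for the empirical measures $\hat\nu_i$ gives a coupling $\hat\pi_\varepsilon$ and the empirical MSB $\hat\nu_\varepsilon=T_\sharp\hat\pi_\varepsilon$.

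They prove that $\hat\nu_\varepsilon$ converges at rate $N^{-1/2}$ on each fixed bounded test function, and at rate $N^{-1/d}$ in $W_1$ when $d\ge3$. The constants are exponential in $1/\varepsilon$. Sharpness of the second rate is shown with degenerate weights, for which the barycenter is one of the marginals.

Three questions remain. Does a nondegenerate MSB suffer from the curse of dimensionality? What happens when $\varepsilon\to0$, as it must if the goal is the Wasserstein barycenter? Could another regularization do better? We answer these questions under the following assumption.

**Assumption 1.** Each $\nu_i$ belongs to $\mathcal P_\kappa$, the class of probability measures whose support is a compact convex subset of $\mathbb B$ and whose density lies between $1/\kappa$ and $\kappa$ on that support.

The densities need not be continuous, and nothing is assumed about the barycenter or the optimal maps.

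### 1.1. Contributions

- We find the minimax rate for the MSB jointly in $N$ and $\varepsilon$ (Theorem 4.3). It is parametric in $N$ and polynomial in $1/\varepsilon$. The optimal estimator does not use $\kappa$ or the supports.
- We find the rate of the empirical MSB (Theorem 4.2). It has a phase transition at $m=d/2$.
- We prove a lower bound for *every* functional that approximates the Wasserstein barycenter (Theorem 5.1), and show that the MSB attains it. As a by-product, the empirical MSB with $\varepsilon=N^{-2/d}$ estimates $\bar\nu_0$ at the minimax rate.
- The main tool is a fast rate for the Schrödinger coupling that requires no regularity of the transport maps (Theorem 4.1).

| Target | Estimator | Worst-case $\mathbb EW_1$, up to logarithms |
|---|---|---|
| MSB, $N\varepsilon^{d/2}\ge1$ | empirical | $\sqrt\varepsilon\,(N\varepsilon^{d/2})^{-\min\{1/2,\,m/d\}}$ |
| MSB, $N\varepsilon^{d/2}\ge1$ | optimal | $\sqrt\varepsilon\,(N\varepsilon^{d/2})^{-1/2}$ |
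| MSB, $N\varepsilon^{d/2}\le1$ | empirical or optimal | $N^{-1/d}$ |
| Any functional within $\delta$ of $\bar\nu_0$ | any | at least $\min\{\delta^{1-d/2}N^{-1/2},N^{-1/d}\}$ |

The logarithmic factors are not optimized, and the constants depend on $m$ and the weights. We make no claim about running time.

### 1.2. Related work

The analysis in [16] builds on the two-marginal theory of Rigollet and Stromme [19]. For two marginals, polynomial dependence on $1/\varepsilon$ was obtained by Stromme [20]. Leung, Okada and Wong [15] showed that, over two arbitrary marginals with $d>4$ and small $\varepsilon$, the minimax squared Hellinger risk for the coupling density is $\min\{1,(N\varepsilon^{d/2})^{-1/2}\}$ up to logarithms. Theorem 4.1 gives the square of this rate under Assumption 1, for every $m$, with the loss evaluated on the sample.

For the unregularized barycenter, Carlier, Delalande and Mérigot [4] proved $W_2$-stability with Hölder exponent $1/6$, which gives the rate $N^{-1/(6d)}$ for large $d$. Estimators based on smoothed marginals are studied in [17]. Chizat [8] estimates doubly regularized barycenters in relative entropy at rate $N^{-1/2}$. Those barycenters have smooth densities by construction, whereas the empirical MSB is discrete.

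Root-$N$ estimation of the density of a sum goes back to Frees [11] and Giné and Mason [13]. Thresholded characteristic functions were used for this purpose in [7]. Our estimator is a local version of that idea.

Several other tools have known origins. Delalande [10] and Chizat, Delalande and Vaškevičius [9] applied the Prékopa–Leindler inequality to the entropic semi-dual, and Letrouit and Mérigot [14] localized variance inequalities to convex cells. Integrated second-order bounds for convex potentials are used in [6, 18]. We also use the Hubbard–Stratonovich transform, Minty's change of variables, polyhedral approximation [3], Fourier bounds for $W_1$ [2], and the van Trees method [12].

### 1.3. Notations

Throughout, $d\ge2$, $m\ge2$, $N\ge3$ and $0<\varepsilon\le1$. Set
$$L=\log N,\qquad r=\max\{\sqrt\varepsilon,N^{-1/d}\},\qquad n=Nr^d\ge1,$$
$$\psi=rn^{-1/2}=\min\{\varepsilon^{1/2-d/4}N^{-1/2},\,N^{-1/d}\},\qquad\theta=\min\{1/2,\,m/d\}.$$
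Constants $C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $d,m,\alpha,\kappa$. We write $a\asymp_{\log}b$ if $L^{-A}b\lesssim a\lesssim L^Ab$ for some $A=A(d)$. In lower bounds, $\kappa$ is assumed to exceed a constant $\kappa_0(d,m,\alpha)$.

For a signed measure $\sigma$, we write $\sigma(h)=\int h\,d\sigma$. Its total variation norm is $\|\sigma\|_1$ and its Fourier transform is $\mathcal F\sigma$. If $\sigma$ has mass zero, then $\|\sigma\|_*=\sup\{\sigma(h):\operatorname{Lip}h\le1\}$, so $W_1(\mu,\mu')=\|\mu-\mu'\|_*$. We fix a smooth even probability density $\eta$ supported in $\mathbb B$ and put $\eta_s=s^{-d}\eta(\cdot/s)$. Finally, $\hat\nu^\otimes=\otimes_i\hat\nu_i$.

### 1.4. Organization

Section 2 contains background and a factorization of the Schrödinger coupling. Section 3 gives two inequalities that are uniform in $\varepsilon$. Section 4 states the main results, and Section 5 applies them to the Wasserstein barycenter. Proofs are in the Appendix.

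## 2. Background and mathematical preliminaries

### 2.1. The Schrödinger system

We use the following standard facts; see [5] and [16, Section 2.2]. For arbitrary probability measures $\lambda_1,\dots,\lambda_m$ on $\mathbb B$, problem (1) has a unique solution $\pi$. Its density with respect to $\otimes_i\lambda_i$ is
$$p(\boldsymbol x)=\exp\Big(\frac{\sum_if_i(x_i)-c(\boldsymbol x)}{\varepsilon}\Big)\tag{2}$$
with bounded potentials $f_i$. We always take the continuous extensions of the potentials for which $\int p\,d(\otimes_{j\ne i}\lambda_j)=1$ at every $x_i$.

If a coupling $\pi$ has the form (2), then every $\pi'$ with the same marginals satisfies
$$F_\varepsilon(\pi')-F_\varepsilon(\pi)=\varepsilon\,\mathrm{KL}(\pi'\|\pi).\tag{3}$$
In particular, such a $\pi$ is the solution for its own marginals.

### 2.2. Gaussian factorization

Let $\gamma$ be the density of $\mathcal N(0,\frac\varepsilon2I)$. The coordinates of $X\sim\pi$ are independent given $T(X)$ plus noise with law $\gamma$. The next lemma makes this precise.

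**Lemma 2.1 (Factorization).** *Let $\beta=(T_\sharp\pi)*\gamma$. There are positive continuous functions $q_i$ with $\int q_i(x,y)\,\lambda_i(dx)=1$ such that*
$$p(\boldsymbol x)\,\gamma(y-T(\boldsymbol x))=\beta(y)\prod_iq_i(x_i,y).\tag{4}$$
*There is a function $v\ge1$ with $q_i(x,y)\le v(y)$ for $x\in\mathbb B$ and $\int v\beta\,dy\lesssim\varepsilon^{-d/2}$. Moreover, $\mathrm{KL}(\pi\|\otimes_i\lambda_i)\lesssim\log(e/\varepsilon)$.*

From now on, $p,\beta,q_i,v$ refer to the population marginals, and $\hat p,\hat\beta,\hat q_i$ to the empirical ones. Put
$$K_{i,y}=q_i(\cdot,y)\,\nu_i,\qquad\hat K_{i,y}=\hat q_i(\cdot,y)\,\hat\nu_i .$$
For a tuple of measures $K=(K_i)$, let $M(K)=T_\sharp(\otimes_iK_i)$. This is a convolution of $m$ rescaled measures. By (4),
$$\bar\nu_\varepsilon=\int M(K_y)\,\beta(y)\,dy,\qquad\hat\nu_\varepsilon=\int M(\hat K_y)\,\hat\beta(y)\,dy.\tag{5}$$

**Proposition 2.2 (Approximation).** *Under Assumption 1, $W_1(\bar\nu_\varepsilon,\bar\nu_0)\lesssim\sqrt{\varepsilon\log(e/\varepsilon)}$.*

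## 3. Optimization geometry

Fix an index $i$, and write $x=x_i$ and $\omega=(x_j)_{j\ne i}$. Let $\lambda$ be a probability measure on $\mathbb B^{m-1}$. Put $S(\omega)=\sum_{j\ne i}\alpha_jx_j$ and $w=2\alpha_iS$, so that $|w|\le1/2$. For a bounded function $g(\omega)$, define
$$\Phi_g(x)=\varepsilon\log\int e^{(\langle x,w\rangle+g)/\varepsilon}d\lambda,\qquad P^g_x=e^{(\langle x,w\rangle+g-\Phi_g(x))/\varepsilon}\lambda .$$
The function $\Phi_g$ is smooth, convex and $\frac12$-Lipschitz on $\mathbb R^d$. We call $g$ *normalized* if $\Phi_g(0)=0$.

When $\lambda=\otimes_{j\ne i}\lambda_j$, the density (2) satisfies $p(x,\cdot)\lambda=P_x^g$ for every $x$, where
$$g=|S|^2+\sum_{j\ne i}\big(f_j(x_j)-\alpha_j|x_j|^2\big)+\text{const}.\tag{6}$$

The first inequality converts entropy into $W_1$. It gains a factor $\sqrt\varepsilon$ over Pinsker's inequality.

**Lemma 3.1 (Transport inequality).** *For every $g$ and $t>0$, there is a function $V_t\ge0$ with $\int_{\mathbb B}V_t\,dx\lesssim t^2$ and the following property. For every probability measure $\mu$ on $\mathbb B$ and every Markov kernel $P'$,*
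$$W_1\big(T_\sharp(\mu\otimes P'),T_\sharp(\mu\otimes P^g)\big)\le\frac{\varepsilon\,\mathrm{KL}(\mu\otimes P'\|\mu\otimes P^g)+\mu(V_t)}{t}.$$

Given $g_0,g_1$, write $\Phi_k=\Phi_{g_k}$ and $\Phi_{1/2}=\Phi_{(g_0+g_1)/2}$, and set
$$u=\Phi_1-\Phi_0,\qquad J=\Phi_0+\Phi_1-2\Phi_{1/2}.$$
The Hellinger affinity of $P_x^{g_0}$ and $P_x^{g_1}$ is $e^{-J(x)/(2\varepsilon)}$. Jensen's inequality therefore gives
$$0\le J(x)\le\varepsilon\,\mathrm{KL}(P_x^{g_0}\|P_x^{g_1}).\tag{7}$$

The second inequality says that the semi-dual problem is more strongly concave on cells where the potentials are closer to affine.

**Lemma 3.2 (Local strong concavity).** *Let $Q$ be compact and convex with positive volume. Suppose $|\Phi_k-\ell_k|\le\tau$ on $Q$ for $k=0,1$, where the $\ell_k$ are affine and $\tau>0$. Let $\bar u$ be the mean of $u$ on $Q$. Then*
$$\int_Q(u-\bar u)^2\lesssim(\tau+\operatorname{osc}_Qu)\int_QJ.\tag{8}$$
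*Moreover, one of the functions $A=\bar u$ and $A=\ell_1-\ell_0$ satisfies*
$$\sup_Q|u-A|\lesssim\tau,\qquad\int_Q(u-A)^2\lesssim\tau\int_QJ.\tag{9}$$

The constants do not depend on the shape of $Q$. We can therefore use thin cells near singularities of the transport maps.

## 4. Main results

Assumption 1 is in force, and all suprema over marginals are taken over $\mathcal P_\kappa^m$.

### 4.1. Sample complexity of the Schrödinger coupling

**Theorem 4.1 (Coupling).** *Let $H^2=\int(\sqrt{\hat p}-\sqrt p)^2\,d\hat\nu^\otimes$. Then*
$$\mathbb EH^2\lesssim\frac{L^{3d/2+3}}{N\varepsilon^{d/2}}.$$

The proof, in Appendix B, replaces the marginals by their samples one at a time. Each step is controlled by chaining along polyhedral partitions adapted to the potentials.

### 4.2. Sample complexity of the empirical barycenter

**Theorem 4.2 (Empirical MSB).** *Uniformly in $0<\varepsilon\le1$,*
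$$\sup\mathbb EW_1(\hat\nu_\varepsilon,\bar\nu_\varepsilon)\asymp_{\log}r\,n^{-\min\{1/2,\,m/d\}}.$$

To interpret the rate, divide space into cells of side $r$. Each cell holds about $n$ points from each marginal, so its mass has relative error $n^{-1/2}$. The empirical MSB has about $n^m$ significant atoms per cell, which gives a discretization error of $rn^{-m/d}$. The upper bound is proved in Appendix C and the lower bound in Appendix E.

### 4.3. Minimax estimation

The discretization error can be removed by denoising each factor in (5). Write $|\sigma|_N=\sup_{|\xi|\le N}|\mathcal F\sigma(\xi)|$. Let $\rho_{i,y}$ minimize
$$|\rho-\hat K_{i,y}|_N^2+\frac1N\|\rho\|_{L^2}^2\tag{10}$$
over probability densities $\rho\in L^2(\mathbb B)$. By strong convexity, the minimizer exists, is unique, and depends continuously on $\hat K_{i,y}$. Define
$$\check\nu=\int M(\rho_y)\,\hat\beta(y)\,dy,\qquad\nu^\circ=\hat\nu_\varepsilon*\eta_r+\check\nu-\check\nu*\eta_r .$$
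Thus $\nu^\circ$ uses the empirical MSB above scale $r$ and the denoised measure below it. It is a signed measure of mass one. Our estimator $\tilde\nu_\varepsilon$ is a point closest to $\nu^\circ$ in $\|\cdot\|_*$, chosen from a fixed finite $1/N$-net of the probability measures on $\mathbb B$.

**Theorem 4.3 (Minimax rate).** *Uniformly in $0<\varepsilon\le1$,*
$$L^{-(d+2)/4}\,\psi\;\lesssim\;\inf_{\tilde\nu}\sup\mathbb EW_1(\tilde\nu,\bar\nu_\varepsilon)\;\le\;\sup\mathbb EW_1(\tilde\nu_\varepsilon,\bar\nu_\varepsilon)\;\lesssim\;L^{7d/4+3}\,\psi,$$
*where $\psi=\min\{\varepsilon^{1/2-d/4}N^{-1/2},N^{-1/d}\}$ and the infimum is over all estimators.*

Two marginals therefore suffice to remove the curse of dimensionality at fixed $\varepsilon$. The upper bound is proved in Appendix D and the lower bound in Appendix E.

## 5. Application to the Wasserstein barycenter

Call a map $\mathfrak B$ from $\mathcal P_\kappa^m$ to probability measures *$\delta$-faithful* if $W_1(\mathfrak B(\boldsymbol\nu),\bar\nu_0)\le\delta$ for every $\boldsymbol\nu\in\mathcal P_\kappa^m$. No continuity or variational structure is required.

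**Theorem 5.1 (Limit of all regularizations).** *There is a constant $\delta_0>0$ such that every $\delta$-faithful $\mathfrak B$ with $0\le\delta\le\delta_0$ satisfies*
$$\inf_{\tilde\nu}\sup\mathbb EW_1\big(\tilde\nu,\mathfrak B(\boldsymbol\nu)\big)\gtrsim L^{-1}\max\{\delta,N^{-1/d}\}^{1-d/2}N^{-1/2}.$$

**Corollary 5.2 (Optimality of the MSB).** *Let $0<\delta\le\delta_0$ and $\varepsilon=c_1\delta^2/\log(e/\delta)$, where $c_1$ is a small constant. Then the MSB is $\delta$-faithful, and $\tilde\nu_\varepsilon$ attains the bound of Theorem 5.1 up to a power of $L$. If $m\ge d/2$, so does $\hat\nu_\varepsilon$.*

*Proof.* Faithfulness follows from Proposition 2.2. This choice of $\varepsilon$ gives $r\gtrsim L^{-1/2}\max\{\delta,N^{-1/d}\}$. Now apply Theorems 4.2 and 4.3. ∎

**Corollary 5.3 (Unregularized barycenter).** *The minimax $W_1$ risk for $\bar\nu_0$ is $\asymp_{\log}N^{-1/d}$. It is attained by $\hat\nu_\varepsilon$ with $\varepsilon=N^{-2/d}$.*

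*Proof.* Combine Proposition 2.2, Theorem 4.2, and Theorem 5.1 with $\delta=0$. ∎

# Appendix

- Appendix A proves the statements of Sections 2 and 3.
- Appendix B proves Theorem 4.1.
- Appendices C and D prove the upper bounds in Theorems 4.2 and 4.3.
- Appendix E proves all lower bounds.

Throughout, $\Delta=L^{3d/2+3}\psi^2$. Since $d\ge2$, both $r^2$ and $\psi^2$ are at least $1/N$.

## A. Factorization, geometry and approximation error

*Proof of Lemma 2.1.* The terms $|T|^2$ cancel in $p(\boldsymbol x)\gamma(y-T(\boldsymbol x))$. This product is therefore a function of $y$ times
$$\prod_i\exp\Big(\frac{f_i(x_i)-\alpha_i|x_i|^2+2\alpha_i\langle x_i,y\rangle}{\varepsilon}\Big).$$
Normalize the $i$th factor against $\lambda_i$ to obtain $q_i$. Integrating over $\boldsymbol x$ identifies the remaining function of $y$ as $\beta$.

Let $\Gamma(y)=\sup_{t\in\mathbb B}\gamma(y-t)$. Integrating (4) over all coordinates except $x_i$ gives $\beta q_i\le\Gamma$. Take $v=\Gamma/\beta\ge1$. Then $\int v\beta=\int\Gamma\lesssim\varepsilon^{-d/2}$.

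Finally, apply data processing to the measures with densities $\beta\prod_iq_i$ and $\beta$ with respect to $(\otimes_i\lambda_i)\otimes dy$. Together with Jensen's inequality, this gives
$$\mathrm{KL}(\pi\|\otimes_i\lambda_i)\le m\int\beta\log v\le m\log\int\beta v.\qquad∎$$

*Proof of Lemma 3.1.* Put $a=t\sqrt d/(2\alpha_i)$ and define
$$V_{t,k}(x)=\Phi_g(x+ae_k)+\Phi_g(x-ae_k)-2\Phi_g(x)\ge0,\qquad V_t=\sum_{k=1}^dV_{t,k}.$$
The integral of $V_{t,k}$ along a line parallel to $e_k$ is $a^2$ times the total increase of $\partial_k\Phi_g$ on that line. This is at most $a^2$. Hence $\int_{\mathbb B}V_t\lesssim t^2$.

Fix $x$ and a 1-Lipschitz function $h$. Put $G(\omega)=h(\alpha_ix+S(\omega))$, and let $\omega,\omega'$ be independent with law $P_x^g$. Convexity of $s\mapsto\cosh\sqrt s$ gives $\cosh|z|\le d^{-1}\sum_k\cosh(\sqrt d\,z_k)$. By Jensen's inequality and symmetry,
$$\mathbb Ee^{t(G-\mathbb EG)/\varepsilon}\le\mathbb E\cosh\frac{t|w-w'|}{2\alpha_i\varepsilon}\le\frac1d\sum_k\mathbb Ee^{a(w_k-w_k')/\varepsilon}=\frac1d\sum_ke^{V_{t,k}(x)/\varepsilon}\le e^{V_t(x)/\varepsilon}.$$
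The entropy inequality $P'(\phi)\le\mathrm{KL}(P'\|P)+\log P(e^\phi)$ now yields
$$t\big(P_x'(G)-P_x^g(G)\big)\le\varepsilon\,\mathrm{KL}(P'_x\|P_x^g)+V_t(x).$$
Integrate against $\mu$ and take the supremum over $h$. ∎

*Proof of Lemma 3.2.* Put $\sigma=\tau+\operatorname{osc}_Qu$ and $b_k=\min_Q(\Phi_k-\ell_0)$. On $Q$, define
$$G_k=\frac{\Phi_k-\ell_0-b_k}{\sigma}\in[0,2],\qquad G=\max\Big\{0,\frac{\Phi_{1/2}-\ell_0-(b_0+b_1)/2}{\sigma}\Big\}.$$
Cauchy–Schwarz gives $2\Phi_{1/2}(\frac{x+x'}2)\le\Phi_0(x)+\Phi_1(x')$. Since $G_0,G_1\ge0$, it follows that
$$2G\Big(\frac{x+x'}2\Big)\le G_0(x)+G_1(x')\qquad(x,x'\in Q).$$
In particular, $E=G_0+G_1-2G$ satisfies $0\le E\le\min\{4,J/\sigma\}$.

Let $Z_k=\int_Qe^{-G_k}$ and $\rho_k=e^{-G_k}/Z_k$. The Prékopa–Leindler inequality gives $\int_Qe^{-G}\ge\sqrt{Z_0Z_1}$, that is, $\int_Q\sqrt{\rho_0\rho_1}\,e^{E/2}\ge1$. Since $e^{-2}\le|Q|\rho_k\le e^2$,
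$$\frac12\int_Q(\sqrt{\rho_0}-\sqrt{\rho_1})^2=1-\int_Q\sqrt{\rho_0\rho_1}\le\int_Q\sqrt{\rho_0\rho_1}\,(e^{E/2}-1)\lesssim\frac1{\sigma|Q|}\int_QJ.$$
The same two-sided bounds give $(\sqrt{\rho_0}-\sqrt{\rho_1})^2\gtrsim|Q|^{-1}\log^2(\rho_0/\rho_1)$. As $\log(\rho_0/\rho_1)=u/\sigma+\text{const}$, this proves (8).

If $\operatorname{osc}_Qu\le20\tau$, then (9) holds with $A=\bar u$. Otherwise take $A=\ell_1-\ell_0$, so that $|u-A|\le2\tau$. Shrink $Q$ by the factor $1/4$ about a maximum point of $A$, and also about a minimum point. Each copy has volume $4^{-d}|Q|$. The values of $u$ on the first exceed those on the second by at least
$$\tfrac12\operatorname{osc}_QA-4\tau\ge\tfrac12\operatorname{osc}_Qu-6\tau\ge\tfrac15\operatorname{osc}_Qu.$$
Thus $\int_Q(u-\bar u)^2\gtrsim\sigma^2|Q|$, and (8) gives $\int_QJ\gtrsim\tau|Q|$. Hence $\int_Q(u-A)^2\le4\tau^2|Q|\lesssim\tau\int_QJ$. ∎

*Proof of Proposition 2.2.* We have $F_{\varepsilon/2}(\pi_{\varepsilon/2})\le F_{\varepsilon/2}(\pi_\varepsilon)\le F_\varepsilon(\pi_\varepsilon)$. By (3) and Lemma 2.1,
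$$\varepsilon\,\mathrm{KL}(\pi_{\varepsilon/2}\|\pi_\varepsilon)\le\frac\varepsilon2\,\mathrm{KL}(\pi_{\varepsilon/2}\|\otimes_i\nu_i)\lesssim\varepsilon\log(e/\varepsilon).$$
Lemma 3.1 with $\mu=\nu_1$ and $t^2=\varepsilon\log(e/\varepsilon)$ gives $W_1(\bar\nu_{\varepsilon/2},\bar\nu_\varepsilon)\lesssim t$. Sum this bound over the parameters $2^{-k}\varepsilon$. The conclusion follows because $\bar\nu_\varepsilon\to\bar\nu_0$ as $\varepsilon\to0$ whenever the barycenter is unique [16, Proposition 5.2]. ∎

## B. Concentration of the potentials and the coupling

### B.1. Approximation above and below the entropic scale

**Lemma B.1.** *Let $\mu\in\mathcal P_\kappa$ have support $\Omega$, and let $1/N\le\tau\le2$. There is a finite set $U_\tau$ of functions, depending only on $\Omega,\tau,N$, with $\log|U_\tau|\lesssim\tau^{-d/2}L$ and the following property. For all normalized $g_0,g_1$, some $u_\tau\in U_\tau$ satisfies*
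$$\sup_\Omega|u-u_\tau|\lesssim\tau,\qquad\mu\big((u-u_\tau)^2\big)\lesssim\tau\mu(J)+N^{-2}.$$

*Proof.* The function $\Psi=\Phi_0+\Phi_1$ is convex with $|\nabla\Psi|\le1$, and $x\mapsto x+\nabla\Psi(x)$ is a bijection of $\mathbb R^d$. Take a $\sqrt\tau$-net $(s_k)$ of $2\mathbb B$ with $O(\tau^{-d/2})$ points. Define $z_k$ by $z_k+\nabla\Psi(z_k)=s_k$, and let $\ell^k$ be the tangent plane of $\Psi$ at $z_k$.

For each $x\in\mathbb B$, some $k$ satisfies $|x+\nabla\Psi(x)-s_k|\le\sqrt\tau$. Since $4\langle a,b\rangle\le|a+b|^2$, this $k$ satisfies
$$0\le\Psi(x)-\ell^k(x)\le\langle x-z_k,\nabla\Psi(x)-\nabla\Psi(z_k)\rangle\le\tau/4.$$

The coefficients of $\ell^k$ are bounded, because $|z_k|\le3$ and $\Psi(0)=0$. Round them to a grid of mesh of order $1/N$, obtaining $\tilde\ell^k$ with $|\tilde\ell^k-\ell^k|\le1/N$ on $\mathbb B$. The sets
$$Q_k=\{x\in\Omega:\tilde\ell^k(x)=\max_l\tilde\ell^l(x)\}$$
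are convex and cover $\Omega$. After repeated planes are discarded, they overlap only in null sets.

On $Q_k$ we have $\Psi-\ell^k\le3\tau$. This difference is the sum of the nonnegative gaps between $\Phi_0,\Phi_1$ and their tangent planes at $z_k$. Lemma 3.2 therefore gives an affine function $A_k$ satisfying (9) on $Q_k$. If $Q_k$ has zero volume, take the difference of the two tangent planes.

Round the bounded coefficients of each $A_k$ in the same way. Let $u_\tau$ be the resulting piecewise affine function, with ties resolved by index. It is described by $O(\tau^{-d/2})$ numbers, each taking $O(N)$ values. Summing (9) over the cells and using the density bounds proves the lemma. ∎

For normalized $g$, the function $\Phi_g$ belongs to
$$\mathcal L_\varepsilon=\Big\{x\mapsto\varepsilon\log\int e^{\langle x,w\rangle/\varepsilon}\varrho(dw):\varrho\text{ a probability measure on }\mathbb B\Big\}.$$

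**Lemma B.2.** *If $\varepsilon\ge N^{-2/d}$, then $\mathcal L_\varepsilon$ has a $C/N$-net for the supremum norm on $\mathbb B$ whose log-cardinality is $O(\varepsilon^{-d/2}L^{3d/2+1})$.*

*Proof.* Tile $\mathbb R^d$ by a grid of cubes of side $\sqrt\varepsilon$. Let $\mathcal C$ be the set of cubes meeting $\mathbb B$, and let $z_E$ denote the center of $E$. Put $t_0=1/(N|\mathcal C|)$, so that $\log(1/t_0)\lesssim L$.

For $\Phi\in\mathcal L_\varepsilon$, let $\varrho_x=e^{(\langle x,w\rangle-\Phi(x))/\varepsilon}\varrho$. Call $(E,F)\in\mathcal C^2$ *active* if $\varrho_x(F)\ge t_0$ for some $x\in E$.

**Step 1: counting active pairs.** If $(E,F)$ and $(E',F')$ are active with witnesses $x$ and $x'$, then
$$1\ge\varrho_{x'}(F)\,\varrho_x(F')\ge t_0^2\exp\Big(\frac{\langle x'-x,z_F-z_{F'}\rangle-\sqrt{d\varepsilon}\,|x-x'|}{\varepsilon}\Big).$$
Suppose also that $z_E+z_F=z_{E'}+z_{F'}$. Then $z_F-z_{F'}=x'-x+O(\sqrt\varepsilon)$, and the display forces $|x-x'|\lesssim\sqrt{\varepsilon L}$. Each value of $z_E+z_F$ thus accounts for $O(L^{d/2})$ active pairs. There are $O(\varepsilon^{-d/2})$ such values, and hence $O(\varepsilon^{-d/2}L^{d/2})$ active pairs.

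**Step 2: describing an active pair.** For $x\in E$, put $\xi=(x-z_E)/\sqrt\varepsilon$. Then
$$\int_Fe^{\langle x,w\rangle/\varepsilon}d\varrho=e^{\langle x,z_F\rangle/\varepsilon}\,b\,G(\xi),\qquad b=\int_Fe^{\langle z_E,w-z_F\rangle/\varepsilon}d\varrho,$$
where $G(\xi)=\mathbb Ee^{\langle\xi,Z\rangle}$ for a random vector $Z\in[-\frac12,\frac12]^d$.

On $[-\frac12,\frac12]^d$ we have $G\asymp1$. There, $G$ is within $1/N$ of its Taylor polynomial of degree $O(L)$, which has $O(L^d)$ coefficients in $[-1,1]$. Activity gives $|\log b|\lesssim\varepsilon^{-1}+L\lesssim N$.

Record the active pairs. For each of them, record $\log b$ and the Taylor coefficients to precision $1/N$. The number of possible records has logarithm $O(\varepsilon^{-d/2}L^{3d/2+1})$.

At each $x$, the inactive cubes have total $\varrho_x$-mass at most $1/N$. Also, the monomials in $\xi$ have absolute values summing to at most $2^d$. The record therefore determines $e^{\Phi(x)/\varepsilon}$ up to a factor $e^{O(1/N)}$. Choosing one function for each record gives the net. ∎

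### B.2. Chaining

**Proposition B.3.** *Let $\hat\mu$ be the empirical measure of $N$ i.i.d. points from $\mu\in\mathcal P_\kappa$. With probability at least $1-1/N$, all normalized $g_0,g_1$ satisfy*
$$|(\hat\mu-\mu)(u)|\le\tfrac12\mu(J)+C\Delta.$$

*Proof.* Let $\tau_k=2^kr^2$, and choose $k_*\lesssim L$ with $\tau_{k_*}\in[1,2)$. For $0\le k\le k_*$, take $u_k\in U_{\tau_k}$ from Lemma B.1. Put $u_{k_*+1}=0$. Then
$$\sup_\Omega|u-u_k|\lesssim\tau_k,\qquad\operatorname{Var}_\mu(u-u_k)\lesssim\tau_k\mu(J)+N^{-2}.\tag{11}$$
For $k=k_*+1$, this follows from $|u|\le1$ and from (8) with $Q=\Omega$ and $\ell_0=\ell_1=0$.

If $\varepsilon\ge N^{-2/d}$, let $u_{-1}$ be the difference of the approximations to $\Phi_1$ and $\Phi_0$ from Lemma B.2. Otherwise let $u_{-1}=u_0$, and note that $r^2=\psi^2$. In both cases, (11) holds for $k=-1$ and $\sup_\Omega|u-u_{-1}|\lesssim\psi^2$.

For $0\le k\le k_*+1$, the increment $u_{k-1}-u_k$ belongs to a deterministic finite set of log-cardinality $O(h_k)$, where $h_k=\tau_k^{-d/2}L^{3d/2+1}\gtrsim L$. Apply Bernstein's inequality and a union bound. With probability at least $1-1/N$, for every $k$, every $\phi$ in the $k$th set satisfies
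$$|(\hat\mu-\mu)(\phi)|\lesssim\sqrt{\operatorname{Var}_\mu(\phi)\,h_k/N}+\sup_\Omega|\phi|\;h_k/N.$$

Put $b=L^{3d/2+1}\psi^2$. Since $d\ge2$, we have $\tau_kh_k/N\le b$. Since $\tau_k^{-d/2}\le N$, we also have $N^{-1}\sqrt{h_k/N}\le b$. Summing over the increments gives
$$|(\hat\mu-\mu)(u)|\lesssim L\big(\sqrt{b\,\mu(J)}+b\big).$$
Young's inequality finishes the proof, because $L^2b=\Delta$. ∎

### B.3. Proof of Theorem 4.1

For $0\le i\le m$, let $\pi^{(i)}$ and $p^{(i)}$ be the Schrödinger coupling and its density for the marginals $(\hat\nu_1,\dots,\hat\nu_i,\nu_{i+1},\dots,\nu_m)$.

Fix $i\ge1$ and condition on the first $i-1$ samples. The problems numbered $i-1$ and $i$ share all marginals except the $i$th. Let $\lambda$ be the product of the shared marginals. By (6), there are normalized $g_0,g_1$ with
$$\pi^{(i-1)}=\nu_i\otimes P^{g_0},\qquad\pi^{(i)}=\hat\nu_i\otimes P^{g_1}.$$
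Define
$$D=\varepsilon\,\mathrm{KL}(\pi^{(i-1)}\|\nu_i\otimes P^{g_1})=\nu_i(u)-\pi^{(i-1)}(g_1-g_0),$$
$$\hat D=\varepsilon\,\mathrm{KL}(\pi^{(i)}\|\hat\nu_i\otimes P^{g_0})=\pi^{(i)}(g_1-g_0)-\hat\nu_i(u).$$
The function $g_1-g_0$ is a sum of functions of the single coordinates $x_j$, $j\ne i$. Its integrals under the two couplings therefore agree, and
$$D+\hat D=(\nu_i-\hat\nu_i)(u).$$
By (7), $\nu_i(J)\le D$. Proposition B.3 then gives $\hat D\lesssim\Delta$ with probability at least $1-1/N$. Since $\hat D\le2$ always,
$$\mathbb E\big[\varepsilon\,\mathrm{KL}(\pi^{(i)}\|\hat\nu_i\otimes P^{g_0})\big]\lesssim\Delta.\tag{12}$$

The two measures in (12) have densities $p^{(i)}$ and $p^{(i-1)}$ with respect to $\hat\nu_i\otimes\lambda$. These functions depend only on the first $i$ samples. Averaging over the later samples, and bounding squared Hellinger distance by relative entropy, gives
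$$\mathbb E\int\Big(\sqrt{p^{(i)}}-\sqrt{p^{(i-1)}}\Big)^2d\hat\nu^\otimes=\mathbb E\int\Big(\sqrt{p^{(i)}}-\sqrt{p^{(i-1)}}\Big)^2d(\hat\nu_i\otimes\lambda)\lesssim\frac\Delta\varepsilon.$$
The triangle inequality yields $\mathbb EH^2\lesssim\Delta/\varepsilon$. This proves the theorem, since $\psi^2\le\varepsilon^{1-d/2}/N$. ∎

Both $\hat\nu^\otimes(\hat p)$ and $\hat\nu^\otimes(p)$ have mean one. By Cauchy–Schwarz, we also obtain
$$\mathbb E\|\hat p-p\|_{L^1(\hat\nu^\otimes)}\le2\sqrt{\mathbb EH^2}\lesssim\sqrt{\Delta/\varepsilon}.\tag{13}$$

## C. Convergence of the empirical barycenter

A change of variables shows that, for $0<s\le a$,
$$\int\frac{|\mathcal F\eta(s\xi)|^2}{a^{-2}+|\xi|^2}\,d\xi\lesssim s^{2-d}\log(ea/s).\tag{14}$$

For $R\ge r$, let $\mathcal T$ be the class of 3-Lipschitz functions that are bounded by $r$ and supported in some ball of radius $2R$. Also put
$$\tilde K_{i,y}=q_i(\cdot,y)\,\hat\nu_i .$$
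These measures use the population weights. They are independent across $i$ and have means $K_{i,y}$.

**Lemma C.1 (Convolution of weighted samples).** *For each $y$, with $v=v(y)$,*
$$\mathbb E\sup_{\phi\in\mathcal T}\big|(M(\tilde K_y)-M(K_y))(\phi)\big|\lesssim(R/r)^{d/2}\,r\Big[\frac{r^{d/2}v}{\sqrt N}+\sqrt L\Big(\frac vN\Big)^\theta\Big].$$

*Proof.* Let $\sigma=M(\tilde K_y)-M(K_y)$, so that $\mathbb E\|\sigma\|_1\le2$. If $v\ge N$, the trivial bound $2r$ suffices. Assume $v<N$.

The variables $\mathcal F\tilde K_{i,y}(\alpha_i\xi)$ are independent. Their means $a_i(\xi)$ satisfy $|a_i|\le1$, and their variances satisfy $s_i\le\nu_i(q_i^2)/N\le v/N$. Hence
$$\mathbb E|\mathcal F\sigma|^2=\prod_i(|a_i|^2+s_i)-\prod_i|a_i|^2\lesssim\frac vN\sum_i|a_i|^2+\Big(\frac vN\Big)^m.$$
The density of $K_{i,y}$ is at most $\kappa v$, so Plancherel's identity gives $\int|a_i|^2\lesssim v$.

Every $\phi\in\mathcal T$ satisfies $|\phi-\phi*\eta_s|\le3s$ and $\int(r^{-2}+|\xi|^2)|\mathcal F\phi|^2\lesssim R^d$. For $s\le r$, Cauchy–Schwarz and (14) give
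$$\mathbb E\sup_{\mathcal T}|\sigma(\phi)|\lesssim s+R^{d/2}\Big[\frac{r^2v^2}N+\Big(\frac vN\Big)^ms^{2-d}\log\frac{er}s\Big]^{1/2}.$$
Take $s=r(v/N)^\theta$. Then $r/s\le\sqrt N$. Also $(v/N)^ms^{-d}\le r^{-d}$, because $d\theta\le m$. The claim follows. ∎

*Proof of the upper bound in Theorem 4.2.* For a 1-Lipschitz function $h$, put $h^\flat=h-h*\eta_r$. This function is 2-Lipschitz and bounded by $r$. We have
$$W_1(\hat\nu_\varepsilon,\bar\nu_\varepsilon)\le\|(\hat\nu_\varepsilon-\bar\nu_\varepsilon)*\eta_r\|_*+\sup_h|(\hat\nu_\varepsilon-\bar\nu_\varepsilon)(h^\flat)|.$$

**Step 1: scales above $r$.** In the notation of Appendix B.3,
$$T_\sharp\pi^{(i)}-T_\sharp\pi^{(i-1)}=T_\sharp\big(\pi^{(i)}-\hat\nu_i\otimes P^{g_0}\big)+\sigma_i,\qquad\sigma_i=T_\sharp\big((\hat\nu_i-\nu_i)\otimes P^{g_0}\big).$$
The function $g_0$ is independent of the $i$th sample, so its function $V_t$ satisfies $\mathbb E\hat\nu_i(V_t)\lesssim t^2$. By (12) and Lemma 3.1 with $t=\sqrt\Delta$, the first term has expected $\|\cdot\|_*$-norm $O(\sqrt\Delta)$. Convolution with $\eta_r$ does not increase this norm.

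Conditionally on $g_0$, the measure $\sigma_i$ is a centered average of $N$ i.i.d. probability measures. Thus $\mathbb E|\mathcal F\sigma_i|^2\le1/N$. On $2\mathbb B$, the function $h-h(0)$ agrees with a function whose $H^1(\mathbb R^d)$ norm is $O(1)$. By (14) with $a=1$ and $s=r$,
$$\mathbb E\|\sigma_i*\eta_r\|_*\lesssim\sqrt{r^{2-d}L/N}\le\sqrt\Delta.$$
Summing over $i$ gives
$$\mathbb E\|(\hat\nu_\varepsilon-\bar\nu_\varepsilon)*\eta_r\|_*\lesssim\sqrt\Delta.\tag{15}$$

**Step 2: scales below $r$.** If $n=1$, the remaining term is at most $2r=2\psi$. Assume therefore that $r=\sqrt\varepsilon$.

By (13), replacing $\hat\nu_\varepsilon$ by $T_\sharp(p\,\hat\nu^\otimes)$ changes this term by $O(r\sqrt{\Delta/\varepsilon})=O(\sqrt\Delta)$ in expectation. By (4),
$$T_\sharp(p\,\hat\nu^\otimes)-\bar\nu_\varepsilon=\int\big(M(\tilde K_y)-M(K_y)\big)\beta(y)\,dy.$$

Take $R=Cr\sqrt L\ge r$ so large that $\int_{|z|>R}\gamma\le1/N$. Let $\chi_y$ be a $1/R$-Lipschitz function with values in $[0,1]$, equal to one on $B(y,R)$ and zero outside $B(y,2R)$. Then $h^\flat\chi_y$ and $r\chi_y$ belong to $\mathcal T$. Moreover, (4) gives
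$$\int M(K_y)(1-\chi_y)\,\beta(y)\,dy\le1/N,\tag{16}$$
and the same bound holds for $M(\tilde K_y)$ in expectation. The part $h^\flat(1-\chi_y)$ thus contributes at most $2r/N$.

For the part $h^\flat\chi_y$, integrate Lemma C.1 against $\beta$. Using $\int v\beta\lesssim r^{-d}$ and Jensen's inequality, its contribution is
$$O\big(L^{d/4}(rn^{-1/2}+\sqrt L\,rn^{-\theta})\big).$$
Altogether, $\mathbb EW_1(\hat\nu_\varepsilon,\bar\nu_\varepsilon)\lesssim L^{3d/4+3/2}\,rn^{-\theta}$. ∎

## D. Convergence of the denoised estimator

*Proof of the upper bound in Theorem 4.3.* By construction,
$$W_1(\tilde\nu_\varepsilon,\bar\nu_\varepsilon)\le2\|\nu^\circ-\bar\nu_\varepsilon\|_*+1/N,$$
$$\|\nu^\circ-\bar\nu_\varepsilon\|_*\le\|(\hat\nu_\varepsilon-\bar\nu_\varepsilon)*\eta_r\|_*+\sup_h|(\check\nu-\bar\nu_\varepsilon)(h^\flat)|.$$
The first term is bounded in (15). The second is at most $2r$, so we may again assume $r=\sqrt\varepsilon$. Keep $R,\chi_y,\mathcal T$ from Appendix C, and define
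$$b(y)^2=\sum_i\Big(|\hat K_{i,y}-K_{i,y}|_N^2+\frac1N\|K_{i,y}\|_{L^2}^2\Big).$$

**Step 1: a deterministic bound at each $y$.** We drop $y$ from the notation. Using $K_i$ as a competitor in (10) gives
$$|\rho_i-K_i|_N\le2b,\qquad\|\rho_i\|_{L^2},\ \|K_i\|_{L^2}\le\sqrt N\,b.$$
Telescope the difference
$$\mathcal F(M(\rho)-M(K))(\xi)=\prod_i\mathcal F\rho_i(\alpha_i\xi)-\prod_i\mathcal FK_i(\alpha_i\xi).$$
On $|\xi|\le N$, each term has one difference factor, bounded by $2b$. Since $m\ge2$, it also has another factor, whose $L^2$ norm is $O(\sqrt N\,b)$. All remaining factors are bounded by one. The difference therefore has $L^2$ norm $O(\sqrt N\,b^2)$ on $|\xi|\le N$. Its norm on all of $\mathbb R^d$ is $O(\sqrt N\,b)$.

For $\phi\in\mathcal T$, we have $\|\phi\|_{L^2}\lesssim rR^{d/2}$ and $\|\mathcal F\phi\|_{L^2(|\xi|>N)}\lesssim R^{d/2}/N$. Hence
$$\sup_{\mathcal T}|(M(\rho)-M(K))(\phi)|\lesssim R^{d/2}\Big(r\sqrt N\,b^2+\frac b{\sqrt N}\Big)\lesssim L^{d/4}\,r\sqrt n\;b^2.\tag{17}$$
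The last step uses $r\sqrt N\ge1$ and $b\gtrsim N^{-1/2}$. The latter holds because $K_i$ is a probability density on $\mathbb B$.

**Step 2: the size of $b$.** Put $Z_i=\tilde K_i(\mathbb B)$ and $K_i'=\tilde K_i/Z_i$. Since $\|K_i'-\tilde K_i\|_1=|Z_i-1|\le|\tilde K_i-K_i|_N$,
$$|\hat K_i-K_i|_N\le\|\hat K_i-K_i'\|_1+2|\tilde K_i-K_i|_N.$$

To bound the second term, symmetrize and condition on the $i$th sample $X_1,\dots,X_N$. At each frequency, the Rademacher sum is sub-Gaussian with variance proxy $N^{-2}\sum_kq_i(X_k,y)^2$. A $1/N$-net of $\{|\xi|\le N\}$ has $O(N^{2d})$ points, and passing to it costs at most $N^{-2}\sum_kq_i(X_k,y)$. The sub-Gaussian maximal inequality gives
$$\mathbb E|\tilde K_i-K_i|_N^2\lesssim L\,\nu_i(q_i^2)/N\le Lv/N.$$

For the first term, (4) yields
$$H^2=\int\Big\|\big(\hat\beta\textstyle\prod_i\hat q_i\big)^{1/2}-\big(\beta\prod_iq_i\big)^{1/2}\Big\|_{L^2(\hat\nu^\otimes)}^2dy.$$
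Let $A_i\le1$ be the Hellinger affinity of $\hat K_i$ and $K_i'$. The first vector in the integrand has squared length $\hat\beta$. The cosine of its angle with the second vector is $\prod_jA_j$. So the integrand is at least
$$\hat\beta\Big(1-\prod_jA_j^2\Big)\ge\hat\beta(1-A_i^2)\ge\tfrac14\hat\beta\,\|\hat K_i-K_i'\|_1^2,$$
where the last step is Le Cam's inequality.

Finally, $\|K_i\|_{L^2}^2\le\kappa v$. Theorem 4.1 and Lemma 2.1 now give
$$\mathbb E\int b^2\min\{\beta,\hat\beta\}\,dy\lesssim\mathbb EH^2+\frac LN\int v\beta\lesssim\frac{L^{3d/2+3}}n.\tag{18}$$

**Step 3: integration over $y$.** By (4), $\|\hat\beta-\beta\prod_iZ_i\|_1\le\|\hat p-p\|_{L^1(\hat\nu^\otimes)}$. The $Z_i$ are independent and nonnegative with mean one, so
$$\mathbb E\Big|\prod_iZ_i-1\Big|\le\sum_i\mathbb E|Z_i-1|\le m\sqrt{v/N}.$$
Together with (13), this gives $r\,\mathbb E\|\hat\beta-\beta\|_1\lesssim\sqrt\Delta$.

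Both $M(\rho_y)$ and $M(K_y)$ are probability measures. Therefore
$$|(\check\nu-\bar\nu_\varepsilon)(h^\flat)|\le r\|\hat\beta-\beta\|_1+\int\big|(M(\rho_y)-M(K_y))(h^\flat)\big|\min\{\beta,\hat\beta\}\,dy.$$
Write $h^\flat=h^\flat\chi_y+h^\flat(1-\chi_y)$, and note that
$$M(\rho_y)(1-\chi_y)=M(K_y)(1-\chi_y)+(M(K_y)-M(\rho_y))(\chi_y).$$
Since $h^\flat\chi_y$ and $r\chi_y$ belong to $\mathcal T$, it follows that
$$\big|(M(\rho_y)-M(K_y))(h^\flat)\big|\le2\sup_{\mathcal T}\big|(M(\rho_y)-M(K_y))(\phi)\big|+2r\,M(K_y)(1-\chi_y).$$
Combining (16), (17) and (18),
$$\mathbb E\sup_h|(\check\nu-\bar\nu_\varepsilon)(h^\flat)|\lesssim\sqrt\Delta+L^{7d/4+3}\,rn^{-1/2}+r/N\lesssim L^{7d/4+3}\,\psi.\qquad∎$$

## E. Lower bounds

In this appendix, $\Omega=[0,d^{-1/2}]^d\subset\mathbb B$.

### E.1. Proof of Theorem 5.1

**Step 1: a family with known barycenters.** Let $k=\lfloor\min\{\delta_0/\delta,N^{1/d}\}\rfloor\ge1$, with $\delta_0/0=\infty$. Divide $\Omega$ into $k^d$ equal cubes $Q$. Fix a Lipschitz function $\zeta$ on $\mathbb R^d$, supported in $[0,1]^d$, with
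$$|\zeta|\le\tfrac12,\qquad\int\zeta=0,\qquad\int x_1\zeta(x)\,dx\ne0.$$
Let $\zeta_Q$ be its copy on $Q$, with the same amplitude. For $z\in[-1,1]^{k^d}$, let $\mu_z$ have density $|\Omega|^{-1}(1+\sum_Qz_Q\zeta_Q)$ on $\Omega$. Then $\mu_z\in\mathcal P_\kappa$. Take all $m$ marginals equal to $\mu_z$, so that the Wasserstein barycenter is $\mu_z$.

For a probability measure $\mu$, let $\Lambda_Q(\mu)$ be $k^d\mu(\zeta_Q)/\int\zeta^2$, truncated to $[-1,1]$. Then $\Lambda_Q(\mu_z)=z_Q$. Every function $\sum_Q\pm\zeta_Q$ is $O(k)$-Lipschitz, so
$$k^{-d}\sum_Q|\Lambda_Q(\mu)-\Lambda_Q(\mu')|\lesssim k\,W_1(\mu,\mu').\tag{19}$$

Let $\tilde\nu$ be an estimator of $\mathfrak B$ with worst-case risk $\mathcal R$. It suffices to show that
$$\mathcal R\gtrsim L^{-1}k^{d/2-1}N^{-1/2}.\tag{20}$$
Since $k^d\le N$, this holds if $k\mathcal R>\delta_0$. Assume $k\mathcal R\le\delta_0$.

**Step 2: the estimator must respond to $z$.** The function $G_Q(z)=\mathbb E_z\Lambda_Q(\tilde\nu)$ is a polynomial in $z$. By (19) and faithfulness,
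$$k^{-d}\sum_Q|G_Q(z)-z_Q|\lesssim k(\mathcal R+\delta)\le2\delta_0\qquad\text{for every }z.$$
Give the coordinates of $z$ independent priors with density $\cos^2(\pi t/2)$ on $[-1,1]$. This density vanishes at the endpoints and has Fisher information $\pi^2$. Integration by parts, Cauchy–Schwarz and the bound $|G_Q-z_Q|\le2$ give
$$|\mathbb E\,\partial_QG_Q-1|\le\pi\big(2\,\mathbb E|G_Q-z_Q|\big)^{1/2}.$$
If $\delta_0$ is a small enough constant, averaging over $Q$ shows that some $z$ satisfies
$$k^{-d}\sum_Q\partial_QG_Q(z)\ge\tfrac12.\tag{21}$$

**Step 3: responding forces an error.** Fix this $z$. The score $s_Q$ for the parameter $z_Q$ is the sum of $\zeta_Q/(1+z_Q\zeta_Q)$ over all $mN$ observations. The summands are independent, centered and bounded by one, and each has variance $O(k^{-d})$. Since $1\le Nk^{-d}\le N$, Bernstein's inequality gives
$$\mathbb E_z\big[|s_Q|\mathbf 1_{|s_Q|>t}\big]\le\tfrac18\qquad\text{for }t=CL\sqrt{Nk^{-d}}.$$
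Put $b_Q=\Lambda_Q(\mathfrak B(\mu_z,\dots,\mu_z))$. As the score is centered,
$$\partial_QG_Q(z)=\mathbb E_z\big[(\Lambda_Q(\tilde\nu)-b_Q)s_Q\big]\le t\,\mathbb E_z|\Lambda_Q(\tilde\nu)-b_Q|+\tfrac14.$$
Average over $Q$ and use (19) and (21). This gives $tk\mathcal R\gtrsim1$, which is (20). ∎

### E.2. Proof of the lower bound in Theorem 4.3

By Proposition 2.2, the MSB is $\delta$-faithful with $\delta=C\sqrt{\varepsilon\log(e/\varepsilon)}\lesssim r\sqrt L$. If $\delta\le\delta_0$, Theorem 5.1 gives the lower bound $L^{-1-(d-2)/4}\psi$, as required.

Otherwise $\varepsilon\gtrsim1$, and so $\psi\asymp N^{-1/2}$. Use the family of Appendix E.1 with $k=1$. The mean of the MSB equals the mean of $\mu_z$, which is a nonconstant affine function of $z$. For $z=0$ and $z=(mN)^{-1/2}$, the two MSBs are therefore at $W_1$ distance $\gtrsim N^{-1/2}$. The relative entropy between the laws of the data is at most $mNz^2/4=1/4$. Le Cam's two-point bound finishes the proof. ∎

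### E.3. Proof of the lower bound in Theorem 4.2

If $m\ge d/2$, or if $n\le C_1L^{3d/2+3}$, the claim follows from Theorem 4.3. Assume neither holds, where $C_1$ is a large constant. Then $r=\sqrt\varepsilon$.

Let $\pi$ have Lebesgue density proportional to $e^{-c/\varepsilon}$ on $\Omega^m$. For each $i$, we have $c\asymp\sum_j|x_j-x_i|^2$. Consequently,
$$\int_{\Omega^{m-1}}e^{-c/\varepsilon}\prod_{j\ne i}dx_j\asymp r^{(m-1)d}\qquad\text{uniformly in }x_i\in\Omega.$$
So the marginals of $\pi$ belong to $\mathcal P_\kappa$. By (3), $\pi$ is their Schrödinger coupling.

In the linear coordinates $(T,x_2-x_1,\dots,x_m-x_1)$, the cost is a positive definite quadratic form in the differences. It follows that $\bar\nu_\varepsilon$ has density $O(1)$. It also follows that $\pi(c>C_2\varepsilon)\le1/100$ for a constant $C_2$.

The mean of the measure $p\,\hat\nu^\otimes$ is $\pi$. By (13), if $C_1$ is large enough,
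$$\mathbb E\,\hat\pi_\varepsilon(c>C_2\varepsilon)\le1/50.$$
The expected number of sample tuples with $c\le C_2\varepsilon$ is $O(N^mr^{(m-1)d})=O(n^mr^{-d})$. By Markov's inequality, with probability at least $1/2$, the measure $\hat\nu_\varepsilon$ gives mass at least $3/4$ to a set of $O(n^mr^{-d})$ points.

Let $s$ be a small constant multiple of $rn^{-m/d}$. The balls of radius $s$ around these points have total $\bar\nu_\varepsilon$-mass at most $1/4$. On this event, every coupling moves mass at least $1/2$ by a distance of at least $s$. Hence
$$\mathbb EW_1(\hat\nu_\varepsilon,\bar\nu_\varepsilon)\ge s/4\gtrsim rn^{-m/d}.\qquad∎$$
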